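# Crossing rectangles: a short proof that All-or-Nothing Flow is XALP-complete parameterized by outerplanarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender and Szilágyi proved that All-or-Nothing Flow is XALP-complete parameterized by outerplanarity, even with the source and sink on a common face. We prove this by a single reduction from the basic XALP-complete problem, Tree-Chained Multicolour Clique. Each variable is a rectangle around which a number circulates. Two rectangles cross exactly when their variables share a constraint, and the constraint is tested at the crossing, so no planarization step is needed. Changing one weight per crossing gives the same result for Circulating Orientation. We also derive all the other XALP-completeness results of their paper.

## 1. Introduction

An instance of **All-or-Nothing Flow** is a digraph with positive integer arc capacities, vertices $s,t$, and an integer $r$. The question is whether there is an $s$–$t$ flow of value $r$ in which every arc is either empty or full. We call the full arcs *used*.

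XNLP is the class of parameterized problems solvable nondeterministically in time $f(k)N^{O(1)}$ and space $f(k)\log N$. Here $N$ is the input size, $k$ is the parameter and $f$ is computable. XALP is defined in the same way, with an additional stack. Hardness refers to parameterized logspace reductions.

**Theorem 1** (Bodlaender and Szilágyi [1]). *All-or-Nothing Flow is XALP-complete on planar graphs parameterized by outerplanarity, even when $s$ and $t$ lie on a common face.*

**Previous work.** On general graphs, the problem is XNLP-complete for pathwidth [4] and XALP-complete for treewidth [2]. Jansen et al. [5] proved W[1]-hardness for pathwidth on planar graphs. The only proof of Theorem 1 that I know is the one in [1], which is also the source cited in recent work [6]. It starts from Binary CSP parameterized by treewidth and has four stages:

1. Rewrite the tree decomposition using five types of nodes.
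2. Draw the instance and remove the crossings with a CSP crossover gadget.
3. Make the planar CSP bipartite and subcubic.
4. Build a flow network from three kinds of gadgets, and establish planarity and bounded outerplanarity a second time.

**What is new.** The contribution is the proof in Section 2. It omits stages 1–3 and replaces the gadgets of stage 4 by one gadget on two vertices. The drawing is given by a formula. The only imported result is the hardness of Tree-Chained Multicolour Clique, which involves neither planarity nor flows, and on which the starting point of [1] is itself built. The argument for Circulating Orientation in Section 3.1 is also new. It replaces the "special instances" of [1] and the transformations applied to them.

**Borrowed ideas.** From [1] I keep the idea of circulating an element of a Sidon set and testing a constraint on the sum of two flows. Sidon sets also serve as flow values in [7], and building them from squares goes back to Erdős and Turán [8]. The observation that all-or-nothing flows of different sizes can cross at a vertex is used in [5, 9].

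**Conventions.** As in [1], numbers are written in unary. Also as in [1], the input includes a tree decomposition (a path decomposition, for pathwidth) whose width is bounded in terms of the parameter. Our reductions output such a decomposition, so hardness holds with or without this convention.

The *layer* of a vertex $v$ in a plane graph is the least length of a sequence of vertices that starts on the outer face, ends at $v$, and has consecutive terms on a common face. A graph is *$p$-outerplanar* if it has a plane drawing with at most $p$ layers.

## 2. Proof of Theorem 1

### 2.1 The source problem

An instance of **Tree-Chained Multicolour Clique** consists of a rooted binary tree $T$, a parameter $k$, and a graph $G$ on $[n]=\{1,\dots,n\}$. The vertices of $G$ are partitioned into *classes* $V_{i,j}$, for $i\in V(T)$ and $j\in[k]$. Two distinct classes are *linked* if they belong to the same node or to adjacent nodes of $T$. A *solution* picks one vertex from each class so that the picks from linked classes are adjacent in $G$.

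This problem is XALP-complete [2, Section 4]. It is XNLP-complete when $T$ is a path [3]. We may assume that there are at least two classes and that any two linked classes are joined by an edge, since otherwise the instance is trivial.

### 2.2 The rectangles

Let $\mathrm{in}(i)$ and $\mathrm{out}(i)$ be the times at which a depth-first search of $T$ enters and leaves node $i$. These times are distinct integers. Let $d_i$ be the depth of $i$. Represent the class $V_{i,j}$ by the closed curve

$$R_{i,j}=\text{the boundary of }\ [\mathrm{in}(i),\mathrm{out}(i)]\times[2d_i,\,2d_i+3],\ \text{ shifted by }\Big(\frac{j}{2k},\frac{j}{2k}\Big).$$

We also write $R_X$ for the rectangle of a class $X$.

```
    +-------+          +---+  +---+
 +--x----+  |        +-x---x--x---x-+
 |  +----x--+        | +---+  +---+ |
 +-------+           +--------------+
  same node          parent and children
```

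**Lemma 2.** *Rectangles of linked classes cross exactly twice, and rectangles of unlinked classes are disjoint. The top left corner of each $R_{i,k}$ lies on the outer face.*

*Proof.* The shifts lie in $(0,\frac12]$, so they preserve strict inequalities between the integer coordinates. There are three cases.

- Two rectangles of one node are small diagonal translates of each other, so they cross twice.
- A child's horizontal range lies strictly inside its parent's, and their vertical ranges interleave. So their rectangles meet exactly where the child's two vertical sides cross the parent's top side.
- For any other two nodes, either neither is an ancestor of the other, or their depths differ by at least two. The horizontal or the vertical ranges, respectively, are then disjoint.

The top left corner of $R_{i,k}$ has abscissa $\mathrm{in}(i)+\frac12$. Only rectangles of $i$ and its ancestors have points with this abscissa, and none of them reaches higher than the corner. So the upward ray from the corner meets nothing. ∎

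Every intersection is between a horizontal and a vertical side, so no three rectangles share a point. Orient the rectangles clockwise. Let $D$ be the plane digraph whose vertices are the crossings and whose edges are the *pieces* of rectangles between consecutive crossings. It is connected, because $T$ is.

A class is linked to fewer than $4k$ others, so each rectangle is a cycle of $D$ of length less than $8k$. From any crossing on $R_{i,j}$ we can walk along $R_{i,j}$ to $R_{i,k}$, and then along $R_{i,k}$ to the outer face. Hence, ignoring directions,

$$\text{every vertex of $D$ is at distance less than $8k$ from a vertex on the outer face.}\tag{1}$$

### 2.3 The network

Put $B=n^2+1$ and $a(x)=1+Bx+B^2x^2$. For $S\subseteq[n]$ let $a(S)=\sum_{x\in S}a(x)$. Both $|S|$ and $\sum_{x\in S}x$ are less than $B$, so $a(S)$ determines $|S|$, $\sum_{x\in S} x$ and $\sum_{x\in S} x^2$. A pair of numbers is determined by its sum and its sum of squares. Thus, for distinct $x,y\in[n]$,

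$$a(S)=a(x)+a(y)\quad\Longrightarrow\quad S=\{x,y\}.\tag{2}$$

Put $A=a([n])$ and $K=3A$. The network $H$ has two vertices $z^-$ and $z^+$ for each crossing $z$, and the following arcs.

| Arc | One for each | Direction | Capacity |
|---|---|---|---|
| *value arc* with label $x$ | piece $z\to w$ of $R_X$ and vertex $x\in X$ | $z^+\to w^-$ | $a(x)$ |
| *gate* | crossing $z$ | $z^-\to z^+$ | $K$ |
| *return arc* | crossing $z$ of $R_X,R_Y$ and edge $xy$ of $G$ with $x\in X$, $y\in Y$ | $z^+\to z^-$ | $K-a(x)-a(y)$ |

Fix any crossing $z_0$. **The output is $H$ without the gate of $z_0$, with $s=z_0^+$, $t=z_0^-$ and $r=K$.** Its all-or-nothing flows of value $K$ correspond exactly to the all-or-nothing circulations of $H$ that use the gate of $z_0$.

### 2.4 Correctness

Call a set $F$ of non-gate arcs *tight at $z$* if its arcs entering $z^-$ have total capacity $K$, and so do its arcs leaving $z^+$.

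**Lemma 3.**

(a) *Let $F$ be tight at a crossing $z$ of $R_X$ and $R_Y$. Then $F$ contains exactly one value arc on each of the four pieces at $z$. The two arcs on $R_X$ have the same label $x$, the two on $R_Y$ have the same label $y$, and $xy$ is an edge of $G$.*

(b) *Some set is tight at every crossing if and only if the source instance has a solution.*

*Proof.* (a) The value arcs entering $z^-$ have distinct labels, so their total capacity is at most $A<K$. Any two return arcs have total capacity at least $4A>K$. Hence $F$ contains exactly one return arc at $z$, say that of the edge $xy$. The value arcs of $F$ entering $z^-$ then have total capacity $a(x)+a(y)$. By (2), their labels are exactly $x$ and $y$. The same holds for the value arcs of $F$ leaving $z^+$.

(b) Suppose $F$ is tight everywhere. By (a), it uses a single label all the way around each rectangle. Rectangles of linked classes cross, so by (a) their labels are adjacent in $G$.

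Conversely, given a solution, take all value arcs labelled by picked vertices. At each crossing, add the return arc of the edge between the two picks. This set is tight everywhere. ∎

If the source instance has a solution, take a set that is tight everywhere and add all gates. This is a circulation that uses the gate of $z_0$.

Conversely, take an all-or-nothing circulation that uses the gate of $z_0$, and let $F$ be its set of used non-gate arcs. The gate of $z$ is the only arc leaving $z^-$ and the only arc entering $z^+$. So if it is used, then $F$ is tight at $z$. By Lemma 3(a), all four pieces at $z$ then carry flow, which forces the gates at their other ends to be used. Since $D$ is connected, $F$ is tight everywhere, and Lemma 3(b) gives a solution.

### 2.5 Parameter, space and membership

**Outerplanarity.** The two incoming pieces at a crossing $z$ are consecutive around $z$. We can therefore stretch $z$ into an edge $z^-z^+$ and keep the drawing plane. Replacing edges by bundles of parallel arcs gives $H$. By (1), every vertex of $H$ is at distance less than $16k$ from a vertex on the outer face, so $H$ is $16k$-outerplanar. Deleting the gate of $z_0$ raises no layer and leaves $s$ and $t$ on a common face.

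**Decomposition.** Let the bag of $i\in V(T)$ contain $z^-$ and $z^+$ for all crossings $z$ on the rectangles of $i$. Every arc lies in a bag, and every vertex lies in one bag or in two adjacent bags. This is a tree decomposition of width less than $16k^2$.

If a simple graph is required, subdivide every arc. This adds at most one layer. It adds at most one to the width: replace each bag by a path of copies, each holding one new vertex.

**Space.** Depths and search times are computed in logarithmic space by walking around $T$. The crossings and their order along each rectangle are found by comparing coordinates. All capacities are $O(n^7)$, so they can be written in unary. The reduction therefore runs in logarithmic space.

**Membership.** This is the standard argument, as in [2]. Traverse the given decomposition depth first, keeping a net-outflow counter for each vertex of the current bag.

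- Handle each arc once, on the first visit to the first-listed bag containing its ends. Guess whether it is used and update the two counters.
- On moving down, push the counters of the vertices that leave the bag, and start the new counters at zero.
- On moving up, check and discard the counters of the vertices that leave the bag, since these never reappear. Then pop the saved counters.

Finally, check the counters of the root bag. The required values are $r$ at $s$, $-r$ at $t$, and $0$ elsewhere. For width $w$, this takes polynomial time and $O(w\log N)$ space besides the stack. Theorem 1 is proved. ∎

## 3. The other problems

We now derive the remaining results of [1], apart from its side result on Binary CSP on grids. The gadgets in Sections 3.2–3.4 are those of [1] and its sources [3, 4, 10], with small changes. Their proofs are included so that nothing rests on [1].

**Theorem 4.** *The following problems are XALP-complete parameterized by outerplanarity or by treewidth, and XNLP-complete parameterized by pathwidth. In each case hardness holds on planar graphs.*

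- *Circulating Orientation;*
- *All-or-Nothing Flow with capacities at most 2;*
- *Target, Minimum and Maximum Outdegree Orientation, with weights at most 2;*
- *Target Set Selection, Capacitated (Red-Blue) Dominating Set, Capacitated Vertex Cover, $f$-Dominating Set and $k$-Dominating Set;*
- *Binary CSP, List Colouring, Precolouring Extension and Scattered Set.*

Call a constructed plane graph *thin* if it has $O(k)$ layers and comes with a tree decomposition of width $O(k^2)$ that is a path decomposition whenever $T$ is a path. Both $D$ and $H$ are thin. For all three hardness claims, it suffices to construct an equivalent thin instance. All constructions below are local and run in logarithmic space.

**Lemma 5.** *Thinness is preserved by replacing each edge $uv$ with a connected plane gadget that has $O(1)$ layers, a path decomposition of width $O(1)$, and $u,v$ on its outer face. It is also preserved by attaching leaves.*

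*Proof.* Draw each gadget along its edge. The layers of old vertices do not increase, and each outer vertex of the gadget shares a face with $u$. So only $O(1)$ layers are added.

Assign each gadget to a bag containing $u$ and $v$. Replace each bag by a path of copies, and add the bags of its gadgets to these copies one after another. Leaves are handled in the same way. ∎

From now on, assume that every class has at least three vertices and that linked classes are joined by at least three edges. To ensure this, replace each vertex of $G$ by three twins.

### 3.1 Circulating Orientation

The task is to orient an edge-weighted graph so that every vertex is *balanced*: its incoming and outgoing weights are equal.

Take $H$, forget the directions, and use the capacities as weights. The non-gate edges have the same total weight $\tau_z$ at $z^-$ as at $z^+$. **Change the weight of the gate of $z$ to $\tau_z-2K$.** This is positive, since three return arcs already weigh at least $2K$.

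Each end of the gate now has total incident weight $2(\tau_z-K)$. It is therefore balanced exactly when the other edges that point the same way as the gate, in or out, weigh $K$ in total.

Given an orientation, let $F$ be the set of non-gate edges directed as in $H$, and let $F'$ be the set of reversed non-gate edges. If the gate points from $z^+$ to $z^-$, its ends are both balanced exactly when $F$ is tight at $z$. If it points the other way, they are both balanced exactly when $F'$ is tight at $z$.

A set that is tight everywhere thus gives a balanced orientation. Conversely, take a balanced orientation. It is impossible for $F$ to be tight at one end of a piece and $F'$ at the other, since by Lemma 3(a) that piece would have only two value arcs. As $D$ is connected, one of $F,F'$ is tight everywhere, and Lemma 3(b) gives a solution. Subdividing the edges gives an equivalent simple graph.

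### 3.2 Small capacities and outdegrees

**Capacities at most 2.** Start with the simple network of Section 2. Replace each arc $uv$ of capacity $\gamma\ge3$ by a directed path $u=v_0,v_1,\dots,v_{2\gamma-3}=v$ with capacities $2,1,2,\dots,1,2$. For each inner vertex $v_i$, add a unit arc $v_i\to v$ if $i$ is odd, and a unit arc $u\to v_i$ if $i$ is even.

Each inner vertex has one arc of capacity 2 on one side and two unit arcs on the other, so it uses all three or none. Hence the whole gadget is full or empty, and carries $\gamma$ or $0$. Lemma 5 applies: draw the inner path vertically, with $u$ on its left and $v$ on its right.

**Outdegree orientation.** The Target, Minimum and Maximum problems ask for an orientation in which the weighted outdegree of each vertex $v$ is equal to, at least, or at most a given $b(v)$.

Forget the directions in the network just built, obtaining a graph $(U,E)$ with weights $w(e)\in\{1,2\}$. Let $b(v)$ be the total capacity entering $v$, increased by $K$ at $s$ and decreased by $K$ at $t$. These targets are positive.

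Encode a set of used arcs by keeping their directions and reversing all other arcs. The outdegree of $v$ is then its entering capacity plus its net outflow. So flows of value $K$ correspond to orientations that meet all targets exactly. Since $\sum_v b(v)=\sum_e w(e)$, the three orientation problems coincide on this instance.

### 3.3 Selection, domination and covering

Start from $(U,E,w,b)$. Replace each edge $e=uv$ by two adjacent *switches* $e_u,e_v$. Add $w(e)$ *tokens* adjacent to $u$ and $e_u$, and $w(e)$ tokens adjacent to $v$ and $e_v$. Each reduction below starts from this graph. All edge gadgets are planar and of constant size, so Lemma 5 applies.

**Target Set Selection.** We choose a limited number of initially active *seeds*. A vertex becomes active once its number of active neighbours reaches its threshold. All vertices must eventually become active.

Give $u\in U$ threshold $b(u)$, each token threshold 1, and each switch its degree. Allow $|E|$ seeds. Two adjacent non-seed switches would wait for each other forever. So the seeds are exactly one switch per edge. Orient $e$ out of $u$ if $e_u$ is the seed. A non-seed switch $e_u$ becomes active only after its tokens, so those tokens become active only after $u$. Hence $u$ is activated by tokens of outgoing edges, and its outdegree is at least $b(u)$.

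Conversely, given such an orientation, seed the switches at the tails. They activate their tokens, then $U$, then the other tokens, and then the other switches.

**Capacitated Dominating Set.** We choose a limited number of vertices and assign every other vertex to a chosen neighbour, respecting capacities.

Add a vertex $m_e$ adjacent to both switches of $e$, and a leaf at each $u\in U$. Give $u$ capacity $b(u)+1$ and every other vertex its degree. The budget is $|U|+|E|$.

The closed neighbourhoods of the leaves and of the vertices $m_e$ are disjoint. So each contains exactly one chosen vertex, and no token is chosen. Orient $e$ out of an end $u$ whose switch is not chosen. Then $u$ must be chosen, and must serve its leaf and the $w(e)$ tokens of that switch. Thus every outdegree is at most its target. Conversely, choose $U$ and the switch at the head of each edge.

In the **Red-Blue** version, the graph is bipartite, only blue vertices may be chosen, and only red vertices must be served. Delete the edges between switches, colour $U$ and the switches blue, and colour the rest red. The same proof applies.

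**Capacitated Vertex Cover.** Here every edge must be assigned to a chosen end, respecting capacities.

Replace each token by two vertices, forming a path $u,p,q,e_u$. Add a leaf at each $u\in U$, and set capacities as above. The budget is $|U|+\sum_e(2w(e)+1)$.

The leaf edges, switch edges and edges $pq$ form a matching of this size, so each has exactly one chosen end. Orient $e$ out of $u$ if $e_u$ is not chosen. On that side all vertices $q$ are chosen and no vertex $p$ is. So $u$ serves these $w(e)$ edges $up$ as well as its leaf edge, and its outdegree is at most $b(u)$. Conversely, choose $U$, the head switches, the vertices $q$ on tail sides, and the vertices $p$ on head sides.

**$f$-Dominating Set.** Here every unchosen vertex $v$ needs at least $f(v)$ chosen neighbours.

Add the vertices $m_e$, and replace each token by three vertices, forming a path $u,p,m,q,e_u$. Set $f=b$ on $U$ and $f=1$ elsewhere. The budget is $\sum_e(2w(e)+1)$.

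The closed neighbourhoods of all vertices $m$ and $m_e$ are disjoint. So each contains exactly one chosen vertex, and no vertex of $U$ is chosen. Orient $e$ out of $u$ if $e_u$ is chosen, and arbitrarily if neither switch is. If $p$ is chosen, then $q$ must be dominated by $e_u$. Hence the outdegree of $u$ is at least its number of chosen neighbours, which is at least $b(u)$. Conversely, choose the tail switches, the vertices $p$ on tail sides, and the vertices $m$ on head sides.

**$k$-Dominating Set** is the case where all demands are equal. Let $h=\max(2,\max f)$, attach $h-f(v)$ leaves to each $v$, and give every vertex demand $h$. All new leaves must be chosen, so increasing the budget by their number gives an equivalent instance.

### 3.4 Binary CSP, colouring and Scattered Set

**Binary CSP.** Each vertex must receive a value from its domain, and each edge specifies the allowed pairs of values.

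Let $P$ be the undirected graph obtained by subdividing each piece of $D$ once. The new vertex on a piece of $R_X$ has domain $X$. The domain of a crossing of $R_X$ and $R_Y$ is the set of edges of $G$ between $X$ and $Y$. Require the value of a piece to be an end of the value of each incident crossing. All pieces of a rectangle must then agree, so satisfying assignments correspond to solutions of the source instance. The graph $P$ is thin, and its degrees are 2 and 4.

**List Colouring and Precolouring Extension.** Rename values so that the domains in $P$ are disjoint, and use the domains as lists. For each edge $uv$ and each forbidden pair $(\alpha,\beta)$, add a common neighbour of $u$ and $v$ with list $\{\alpha,\beta\}$. It can be properly coloured unless $u$ and $v$ take that pair. To replace lists by a precolouring, attach to each vertex a precoloured leaf for every colour outside its list. Lemma 5 covers both steps.

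**Scattered Set.** The task is to find a given number of vertices at pairwise distance at least $d$, where $d$ is part of the input.

Take $d\ge3$ larger than every domain of $P$, and regard the domains as subsets of $[d]$. Treat pairs with a value outside its domain as forbidden. In particular, every edge has a forbidden pair.

Replace each vertex $v$ by a small cycle $C_v$, divided into one *stretch* for each incident edge, in the order of the drawing. A stretch consists of $d^2$ *blocks*. A block is a path whose vertices are numbered $1,\dots,d$ clockwise.

For an edge $uv$, match the blocks of the two facing stretches without crossings, and index the matched pairs by $[d]^2$. If $(\alpha,\beta)$ is forbidden, take the pair of blocks with this index. Join vertex $\alpha$ of its block in $C_u$ to vertex $\beta$ of its block in $C_v$ by a path of length $d-1$, called a *rung*. Extend each inner vertex of each rung to a pendant path on $d$ vertices, called a *tail*. The blocks and tails partition the vertex set. Ask for as many vertices as there are parts.

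Each part has diameter less than $d$, so a solution has exactly one vertex in each. Going clockwise around $C_v$, the chosen number cannot decrease from one block to the next. It is therefore constant, and we take it as the value of $v$. The rungs exclude all forbidden pairs.

Conversely, given a satisfying assignment, choose the value of $v$ in every block of $C_v$, and choose the tip of every tail. A tip is at distance at least $d$ from everything outside its tail. A path between two chosen cycle vertices that stays on one cycle has length a positive multiple of $d$. Any other such path contains a whole rung and at least one more edge, because no rung has both ends chosen.

It remains to check thinness. Each $C_v$ bounds a face. Each rung lies on one face together with its tails, if these are drawn on the same side. So the largest layers on the cycles of adjacent vertices differ by at most 2. Cycles of outer vertices of $P$ touch the outer face, so (1) gives $O(k)$ layers.

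For the decomposition, replace $v$ in every bag of $P$ by the first vertices of its at most four stretches. What remains for each edge $uv$ is part of a subdivided ladder with pendant paths, attached only to the vertices that replaced $u$ and $v$. Sweeping it rung by rung gives a path decomposition of width $O(1)$, which we insert as in Lemma 5.

### 3.5 Membership

The algorithm of Section 2.5 can also guess an $O(\log N)$-bit label for each vertex and edge, test each edge, maintain a sum at each vertex, and count the chosen vertices. On a path decomposition it makes a single pass, checks vertices as they leave the bag, and needs no stack. This verifies all problems in Theorem 4 directly from their definitions, except for the following two.

For Target Set Selection, guess activation times. Check that each non-seed has enough neighbours with earlier times.

For Scattered Set, guess labels $(c(v),\delta(v))$, with label $(v,0)$ at each chosen vertex $v$. On each edge $uv$, check that $|\delta(u)-\delta(v)|\le1$, and that $\delta(u)+\delta(v)+1\ge d$ if $c(u)\ne c(v)$. A scattered set passes when $c(v)$ is a nearest chosen vertex and $\delta(v)$ is its distance from $v$; use constant labels on components with no chosen vertex. Conversely, suppose the tests pass. A path between two chosen vertices contains an edge $uv$ on which $c$ changes, so its length is at least $\delta(u)+1+\delta(v)\ge d$.

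This completes the proof of Theorem 4. ∎
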